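\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\geta}{{\bar\eta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of the Esnault--Langer theorem\\
on finite monodromy in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove the theorem of Esnault and Langer on the equicharacteristic $p$
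analogue of the $p$-curvature conjecture. The proof uses neither moduli spaces
of sheaves nor the arithmetic of abelian varieties.
\end{abstract}

\section*{Introduction}

According to the $p$-curvature conjecture of Grothendieck and Katz, the
reductions of an algebraic connection modulo primes should detect whether its
monodromy is finite. Y.~Andr\'e \cite[Prop.~7.1.1]{An} proved a geometric
counterpart: in a family of connections in characteristic $0$, finite monodromy
on the closed fibres implies finite monodromy on the geometric generic fibre.

\medskip

H.~Esnault and A.~Langer \cite{EL} studied the same problem over an
algebraically closed field $k$ of characteristic $p>0$, with stratified bundles
in place of connections. They showed, using an example of Y.~Laszlo, that the
literal analogue fails, and were led to the following {\bf question}. Let
$X\to S$ be a smooth projective family over a $k$-variety. Suppose that a vector
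bundle, or a relative stratified bundle, is trivialized on each closed fibre by
a Galois \'etale cover of degree prime to $p$. Does a finite \'etale cover
trivialize it on the geometric generic fibre $X_\geta$?

Their main theorem \cite[Theorems~5.1 and~7.2]{EL} says that the bundle always
becomes a direct sum of rank one objects on a cover of $X_\geta$, and that the
answer is yes if $k\ne\bar\FF_p$. We prove this in full, for vector bundles in
Theorem~\ref{main} and for stratified bundles in Theorem~\ref{main-strat}.

\medskip

The proof in \cite{EL} first makes the monodromy on the closed fibres abelian.
To split the generic bundle, it then uses Langer's relative moduli spaces of
semistable sheaves. To see that the summands are torsion, it cuts the fibres
down to curves and applies N\'eron's specialization theorem to the Jacobian,
which involves the Mordell--Weil theorem and Hilbert irreducibility. We know of
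no other proof of the full statement. G.~Battiston \cite{Ba} has a different
argument for the finiteness of stratified monodromy when $k$ is uncountable; her
extensions over arbitrary $k$ are reductions to \cite[Theorem~7.2]{EL}.

\medskip

We keep the first step. It is Andr\'e's application of Jordan's theorem, and we
use it in the economical form found in \cite[\S4]{EK} (see also
\cite[\S4]{Ba}). Our contribution is to replace the other two steps by direct
arguments. For the splitting, we lift an endomorphism with distinct eigenvalues
from a single closed fibre (Lemma~\ref{split}). For the torsion, we spread out
over a finitely generated subring of $k$ and consider the points of $S$ whose
coordinates lie in a fixed maximal ideal. They reduce to finitely many points,
and reduction preserves orders prime to $p$, so the orders at these points are
bounded. If $k\neq\bar\FF_p$, the ideal can be taken infinite, and the points
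are then Zariski dense (Proposition~\ref{torsion}).

The ingredients are classical. Decomposing a bundle by its endomorphisms goes
back to Atiyah \cite{At}; compare also \cite[Cor.~2.5]{AB}. Working in a
non-archimedean disc to control specialization is the strategy of Maulik and
Poonen \cite{MP} for N\'eron--Severi groups.

\medskip

Section~\ref{s:proj} is not needed for the main theorem. It reproves the
complementary rank one result \cite[Theorem~7.1]{EL} over a projective base,
without the reducedness assumption on Picard schemes made there. No result of
\cite{EL} is used in any of our proofs.

\section{Preliminaries on covers and stratified bundles}

All schemes have characteristic $p$, the field $k$ is algebraically closed, and
varieties are integral. A \emph{family} is a smooth projective morphism with
geometrically connected fibres. A \emph{$p'$-cover} is a connected finite Galois
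\'etale cover of degree prime to $p$, and a \emph{Kummer cover} is an abelian
$p'$-cover. A line bundle is \emph{$p'$-torsion} if its order in the Picard
group is finite and prime to $p$.

We use the following standard facts. In (a) and (b), $f:X\to S$ is a family over
a noetherian integral scheme with generic point $\eta$. In (d) and (e), $V$ is a
smooth projective variety over an algebraically closed field.

\medskip\noindent
(a) \emph{Base change} \cite[III, 12.8, 12.9]{Ha}. For a vector bundle $E$ on
$X$, the function $s\mapsto h^0(X_s,E_s)$ is upper semicontinuous. Over an open
set where it is constant, $f_*E$ is locally free with fibres $H^0(X_s,E_s)$. In
particular $f_*\sO_X=\sO_S$.

A line bundle on a fibre is trivial exactly when it and its dual have non-zero
sections. So its order is unchanged by field extension, and for a line bundle
$L$ on $X$ the set of $s$ with $L_s$ trivial is closed. If this set is $S$, then
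$L$ is the pull-back of the line bundle $f_*L$.

\medskip\noindent
(b) \emph{Specialization} \cite[X, 1.2, 2.4, 2.9]{SGA1}. For any smooth proper
morphism, the number of connected components of the geometric fibres is locally
constant. The group $\pi_1(X_\geta)$ is topologically finitely generated. The
specialization map $\pi_1(X_\geta)\to\pi_1(X_{\bar s})$ is surjective and, up to
conjugation, functorial in the family $X/S$.

\medskip\noindent
(c) \emph{Jordan's theorem.} There is a number $J(r)$ such that every finite
subgroup of $\GL_r(k)$ of order prime to $p$ has a normal abelian subgroup of
index at most $J(r)$. This follows from the complex case \cite{Jo}, since
representations of such groups lift to characteristic $0$ \cite[\S15.5]{Se}.

\medskip\noindent
(d) \emph{Bundles and covers.} If a Galois \'etale cover $W\to V$ with group $G$
trivializes a bundle $E$, then by descent $E$ is the bundle associated with the
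representation $H^0(W,E_W)$ of the quotient $G$ of $\pi_1(V)$.

On any scheme, an isomorphism $L^n\simeq\sO$ with $p\nmid n$ defines an \'etale
$\mu_n$-torsor $W_L=\Spec\bigoplus_{i=0}^{n-1}L^{-i}$ which trivializes $L$.
Finitely many $p'$-torsion line bundles on $V$ are therefore trivialized by one
Kummer cover, a component of the fibre product of these torsors.

If a line bundle $L$ on $V$ is a direct summand of a sum of line bundles
$\bigoplus M_j$, then $L\simeq M_j$ for some $j$, because one of the composites
$L\to M_j\to L$ is a non-zero scalar.

\medskip\noindent
(e) \emph{Stratified bundles} \cite{Gi}. For a family $X/S$, let $X^{(i)}$ be
its pull-back by the $i$-th power of the Frobenius of $S$, and write
$F:X^{(i)}\to X^{(i+1)}$ for the relative Frobenius. A stratified bundle
$\EE=\{E_i,\sigma_i\}_{i\ge0}$ on $X/S$ consists of vector bundles $E_i$ on
$X^{(i)}$ and isomorphisms $\sigma_i:F^*E_{i+1}\to E_i$. On $V$, the Tannakian
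monodromy group of $\EE$ is finite if and only if a finite \'etale cover
trivializes $\EE$. It is then the Galois group of the smallest such cover (see
\cite[Prop.~13]{dS} and \cite[Prop.~2.15, Cor.~2.16]{Ki}).

\medskip

The next lemma is a case of Katz's observation that the $E_i$ determine $\EE$
\cite[Prop.~1.7]{Gi}. We include its short proof.

\begin{Lemma}\label{strat}
Let $\EE=\{E_i,\sigma_i\}$ be a stratified bundle on $V$.
\begin{itemize}
\item[1)] If each $E_i$ is a direct sum of line bundles, then $\EE$ is a direct
sum of stratified line bundles.
\item[2)] If each $E_i$ is a $p'$-torsion line bundle, then a connected finite
\'etale cover which trivializes $E_0$ also trivializes $\EE$.
\end{itemize}
\end{Lemma}

\begin{proof}
1) As $F$ is faithfully flat, pull-back gives injections of finite dimensional
algebras $\End(E_{i+1})\to\End(E_i)$. They are bijective from some index $i_0$
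on. So the projectors of a decomposition of $E_{i_0}$ into line bundles extend
to projectors of $\EE$, and these decompose $\EE$.

2) Passing to the cover, we may assume that $E_0$ is trivial. The $i$-th
absolute Frobenius of $V^{(i)}$ is the composite
$V^{(i)}\to V\xrightarrow{F^i}V^{(i)}$, so $E_i^{p^i}$ is a pull-back of $E_0$
and is trivial. Being $p'$-torsion, $E_i$ is itself trivial. The injections
$H^0(E_{i+1})\to H^0(E_i)$ are then isomorphisms of lines, and a compatible
system of generators trivializes $\EE$.
\end{proof}

\section{Torsion line bundles in families}

We first recall why reduction is injective on torsion prime to $p$.

\begin{Lemma}\label{order}
Let $X\to T$ be a family over a noetherian integral scheme, and let $L$ be a
line bundle on $X$. If $L$ has order $n$ prime to $p$ on the generic fibre, then
it has order exactly $n$ on every fibre.
\end{Lemma}

\begin{proof}
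The assertion is local on $T$, so by (a) we may assume $L^n\simeq\sO_X$. The
torsor $W_L$ is smooth and proper over $T$. A non-trivial torsion line bundle on
$X_t$ has no non-zero section, so the geometric fibre of $W_L$ over $t$ has
\[
\sum_{i=0}^{n-1}h^0(X_t,L_t^{-i})=\frac{n}{\ord(L_t)}
\]
connected components. By (b), this number does not depend on $t$.
\end{proof}

From now on $f:X\to S$ is a family over a $k$-variety $S$. We write
$\eta=\Spec K$ for the generic point of $S$ and $\geta=\Spec\bar K$ for a
geometric generic point.

\begin{Proposition}\label{torsion}
Assume $k\ne\bar\FF_p$. Let $L$ be a line bundle on $X$ such that $L_s$ is
$p'$-torsion for all $s\in S(k)$. Then $L_\geta$ is $p'$-torsion.
\end{Proposition}

\begin{proof}
We may assume that $S$ is affine. Noether normalization gives a finite
surjective morphism $q:S\to\Aff^d_k$. By spreading out
\cite[\S8, 9.7.7, 17.7.8]{EGA}, the data $(f,q,L)$ come from a finitely
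generated $\FF_p$-subalgebra $B\subset k$. That is, they are obtained by base
change from a family $\mathcal X\to\mathcal S$, a finite morphism
$q_B:\mathcal S\to\Aff^d_B$ and a line bundle $\mathcal L$ on $\mathcal X$.

Enlarge $B$ so that it contains an element transcendental over $\FF_p$, and
choose a maximal ideal $\mathfrak m\subset B$. Since $B$ is infinite and
$B/\mathfrak m$ is finite, $\mathfrak m$ is an infinite subset of $k$. Thus
$\mathfrak m\times\dots\times\mathfrak m$ is Zariski dense in $\Aff^d_k$. As $q$
is finite surjective and $S$ is irreducible, the set
\[
D=\{s\in S(k):\ q(s)\in\mathfrak m\times\dots\times\mathfrak m\}
\]
is dense in $S$. Let $o\in\Aff^d_B$ be the origin of the fibre over
$\mathfrak m$, and let $\Sigma$ be the finite set $q_B^{-1}(o)$.

Take $s\in D$, and let $T\subset\mathcal S$ be the reduced closure of the image
of $s$. The coordinates of $q(s)$ define a section of $\Aff^d_B\to\Spec B$
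passing through $o$. The closed set $q_B(T)$ contains the generic point of this
section, hence contains $o$. So $T$ contains a point $x\in\Sigma$, and
Lemma~\ref{order}, applied over $T$, gives
\[
\ord(L_s)=\ord(\mathcal L_x).
\]
Therefore the orders of the $L_s$, $s\in D$, take only finitely many values.
Their least common multiple $n$ is prime to $p$, and $L_s^n$ is trivial for all
$s$ in the dense set $D$. By (a), $L^n_\geta$ is trivial.
\end{proof}

\section{The theorem for vector bundles}

\begin{Lemma}\label{split}
Let $E$ be a vector bundle of rank $r$ on $X$. If $E_s$ is a direct sum of line
bundles for all $s$ in a dense subset $U\subset S(k)$, then so is $E_\geta$.
\end{Lemma}

\begin{proof}
By (a), after shrinking $S$ to an affine open subset, the restriction map
$\End(E)\to\End(E_s)$ is surjective for all $s\in S(k)$. Choose one point
$s\in U$ in this open set. Take an endomorphism of $E_s$ which acts on the $r$
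summands by distinct scalars, and lift it to $\varphi\in\End(E)$.

The characteristic polynomial of $\varphi$ has coefficients in
$H^0(X,\sO_X)=H^0(S,\sO_S)$. Its discriminant is non-zero at $s$, hence at
$\eta$. So it has $r$ distinct roots $\lambda_j\in\bar K$, and $E_\geta$ is the
direct sum of the line bundles $\ker(\varphi_\geta-\lambda_j)$.
\end{proof}

Fix $r$. By (b), $\pi_1(X_\geta)$ has only finitely many open normal subgroups
whose index is prime to $p$ and at most $J(r)$. Their intersection $N$ defines a
$p'$-cover
\[
\pi_\geta:Y_\geta\to X_\geta,
\]
which we call the \emph{Jordan cover}. It depends only on $r$ and on the
abstract scheme $X_\geta$.

\begin{Theorem}[{\cite[Theorem~5.1]{EL}}]\label{main}
Let $E$ be a vector bundle of rank $r$ on $X$, and let $U\subset S(k)$ be dense.
Suppose that for each $s\in U$ some $p'$-cover of $X_s$ trivializes $E_s$.
\begin{itemize}
\item[1)] The bundle $\pi_\geta^*E_\geta$ is a direct sum of line bundles.
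\item[2)] If $k\ne\bar\FF_p$ and $U$ is open, these line bundles are
$p'$-torsion. Hence $E_\geta$ becomes trivial on a Kummer cover $Z_\geta$ of
$Y_\geta$.
\end{itemize}
\end{Theorem}

\begin{proof}
We are free to replace $S$ by a variety finite and surjective over a non-empty
open subset of $S$, and $U$ by its preimage. This changes neither the hypotheses
nor $X_\geta$. Since $\pi_\geta$ is defined over a finite extension of $K$, we
may thus assume that it extends to a finite \'etale morphism $\pi:Y\to X$. By
(b), $Y\to S$ is a family.

Let $s\in U$. By (d), $E_s$ is associated with a representation $\rho$ of
$\pi_1(X_s)$ whose image $\Gamma\subset\GL_r(k)$ is finite of order prime to
$p$. By (c), $\Gamma$ has a normal abelian subgroup $A$ of index at most $J(r)$.
For suitable base points, (b) gives a commutative diagram
\[
\begin{CD}
\pi_1(Y_\geta) @>>> \pi_1(X_\geta)\\
@VVV @VVV\\
\pi_1(Y_s) @>>> \pi_1(X_s) @>{\rho}>> \Gamma
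\end{CD}
\]
with surjective vertical arrows. By definition, $N=\pi_1(Y_\geta)$ lies in the
kernel of $\pi_1(X_\geta)\to\Gamma/A$. So $\rho$ maps $\pi_1(Y_s)$ into $A$. An
abelian subgroup of $\GL_r(k)$ of order prime to $p$ is diagonalizable, and
therefore
\begin{equation}\label{star}
(\pi^*E)_s\ \text{is a direct sum of $p'$-torsion line bundles for all }s\in U.
\end{equation}
Lemma~\ref{split}, applied to $\pi^*E$ on $Y/S$, proves 1).

For 2), after a further change of $S$ as above we may assume that $U=S(k)$ and
that the decomposition in 1) extends to a decomposition $\pi^*E=\bigoplus L_j$
into line bundles on $Y$. By \eqref{star} and (d), each $(L_j)_s$ is
$p'$-torsion. By Proposition~\ref{torsion}, so is each $(L_j)_\geta$. The Kummer
cover is provided by (d).
\end{proof}

\begin{Remark}
Neither the condition on the degrees in 1) nor the condition $k\ne\bar\FF_p$ in
2) can be dropped; see \cite[Remarks~5.4]{EL}. We used the latter only to make
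the ideal $\mathfrak m$ infinite.
\end{Remark}

\section{The theorem for stratified bundles}

\begin{Theorem}[{\cite[Theorem~7.2]{EL}}]\label{main-strat}
Let $\EE=\{E_i,\sigma_i\}$ be a stratified bundle of rank $r$ on $X/S$, and let
$U\subset S(k)$ be dense. Suppose that for each $s\in U$ the monodromy group of
$\EE_s$ is finite of order prime to $p$.
\begin{itemize}
\item[1)] The pull-back of $\EE_\geta$ to the $p'$-cover $Y_\geta$ is a direct
sum of stratified line bundles.
\item[2)] If $k\ne\bar\FF_p$ and $U$ is open, then $\EE_\geta$ becomes trivial
on a Kummer cover $Z_\geta$ of $Y_\geta$. In particular, its monodromy group is
finite.
\end{itemize}
\end{Theorem}

\begin{proof}
For $s\in U$, (e) gives a $p'$-cover $W\to X_s$ trivializing $\EE_s$, and then
$W^{(i)}$ trivializes $(E_i)_s$. So Theorem~\ref{main} applies to each $E_i$ on
the family $X^{(i)}/S$. As $\bar K$ is perfect, the projection
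$X_\geta^{(i)}\to X_\geta$ is an isomorphism of schemes. Hence the Jordan cover
of $X^{(i)}_\geta$ is $Y^{(i)}_\geta$, and every term of $\pi_\geta^*\EE_\geta$
is a direct sum of line bundles. Lemma~\ref{strat}~1) gives
$\pi_\geta^*\EE_\geta=\bigoplus_{j=1}^r\LL_j$ with $\LL_j$ of rank one.

In case 2), all terms of all the $\LL_j$ are $p'$-torsion, by
Theorem~\ref{main}~2) and (d). Choose a Kummer cover $Z_\geta\to Y_\geta$
trivializing their $r$ terms of index $0$. By Lemma~\ref{strat}~2), it
trivializes every $\LL_j$.
\end{proof}

\section{Stratified line bundles over a projective base}\label{s:proj}

Here $k=\bar\FF_p$ is allowed. We follow M.~Raynaud's idea, used in
\cite[\S6]{EL}, that Frobenius divisibility makes a height divisible by all
powers of $p$. An intersection number takes the place of the height.

We need the Hodge index theorem in the following form \cite[Theorem~9.6.3]{Kl}.
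Let $H$ be an ample line bundle on a smooth projective variety $V$ of dimension
$e+1\ge2$ over an algebraically closed field. If a line bundle $M$ satisfies
$(M\cdot H^e)=(M^2\cdot H^{e-1})=0$, then a positive power of $M$ lies in
$\Pic^0(V)$.

\begin{Lemma}\label{curve}
Let $V\to C$ be a family over a smooth projective connected curve over an
algebraically closed field, and let $\{L_i,\sigma_i\}$ be a stratified line
bundle on $V/C$. If $L_0$ is torsion on one closed fibre $V_s$, then it is
torsion on every closed fibre $V_t$.
\end{Lemma}

\begin{proof}
We may assume that the relative dimension $e$ is positive and, after taking a
power, that $L_0$ is trivial on $V_s$. Let $H$ be ample on $V$, and let $H_i$ be
its pull-back to $V^{(i)}$. The map $F^i:V\to V^{(i)}$ has degree $p^{ie}$ and
pulls $H_i$ back to $H^{\otimes p^i}$. Thus
\[
p^{i(e-1)}(L_0^2\cdot H^{e-1})=p^{ie}(L_i^2\cdot H_i^{e-1}).
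\]
The integer $(L_0^2\cdot H^{e-1})$ is divisible by every $p^i$, so it is zero.

Put $a=(V_s\cdot H^e)>0$, $b=(L_0\cdot H^e)$ and $M=L_0^{\otimes a}(-bV_s)$.
Then $(M\cdot H^e)=0$. Since $L_0$ and $\sO(V_s)$ are trivial on $V_s$, so is
$M$, and $(M^2\cdot H^{e-1})=a^2(L_0^2\cdot H^{e-1})=0$. A positive power of $M$
therefore lies in the closed subgroup of $\Pic^0(V)$ of classes trivial on
$V_s$. A further power lies in its reduced identity component $A$, an abelian
variety.

The $p'$-torsion points are dense in $A$, and they are trivial on $V_t$ by
Lemma~\ref{order}. By (a), all points of $A$ are trivial on $V_t$. Hence
$M_t\simeq(L_0)_t^{\otimes a}$ is torsion.
\end{proof}

\begin{Theorem}[{cf.\ \cite[Theorem~7.1]{EL}}]
Assume that $S$ is projective. Let $\LL=\{L_i,\sigma_i\}$ be a stratified line
bundle on $X/S$ such that $\LL_s$ has finite monodromy for all $s$ in a dense
subset $U\subset S(k)$. Then the monodromy of $\LL_\geta$ is finite as well.
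\end{Theorem}

\begin{proof}
We may assume $\dim S>0$. Finite subgroups of $k^\times$ have order prime to
$p$, so $(L_i)_s$ is $p'$-torsion for all $i$ and all $s\in U$. View $\geta$ and
one point of $U$ as closed points of $S\otimes_k\bar K$. They lie on an
irreducible projective curve \cite[\S6, Lemma]{Mu}; let $C$ be its
normalization. Lemma~\ref{curve}, applied to the pull-back of
$\{L_{i+j},\sigma_{i+j}\}_{j\ge0}$ to $X^{(i)}\times_SC$, shows that
$(L_i)_\geta$ has finite order $n_i$.

By (a), $(L_i)_s$ has order exactly $n_i$ for $s$ in a non-empty open set. This
set meets $U$, so $p\nmid n_i$. By (d) and Lemma~\ref{strat}~2), a Kummer cover
trivializes $\LL_\geta$.
\end{proof}

\end{document}
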